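\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\bnbc}{\beta\textup{\textbf{nbc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\newcommand{\pf}{\noindent\textsf{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large\bf An Elementary Proof of the Determinant Formula\\
for a Hypergeometric Period Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Euler's formula
$$
\int_0^1 t^{\al_1-1}(1-t)^{\al_2-1}\,dt=
\frac{\Gamma(\al_1)\,\Gamma(\al_2)}{\Gamma(\al_1+\al_2)}
$$
can be proved in three steps. Integration by parts shows that the ratio of the
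two sides is periodic in each $\al_i$. The ratio grows at most polynomially in
vertical strips, so it is constant. The constant is found by letting $\al$ tend
to zero. This is the method of Wielandt's uniqueness theorem for the gamma
function, see [R].

Markov, Tarasov and Varchenko [MTV] computed the determinant of a matrix of
integrals $\int_\Delta e^{-f_0}f_1^{\al_1}\cdots f_p^{\al_p}\phi$ attached to an
arbitrary real arrangement of hyperplanes. They obtained it as a limit of the
formula without the factor $e^{-f_0}$, which is due to Varchenko [V1, V2] and to
Douai and Terao [DT]. That formula contains the whole difficulty. Its proof in
[DT] builds on the theory of Loeser and Sabbah [LS] and on the bases of twisted
cohomology found in [FT]. See [RZ] for elementary proofs of special cases and
[EM] for a recent application.

We show that the three steps above work for every arrangement. This gives a
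short proof of the theorem of [MTV] which assumes no earlier determinant formula.

{\bf Example.} For points $z_1<\dots<z_p$ of a line put
$$
U_\al=\prod_i|t-z_i|^{\al_i},\qquad
\Omega_j=\frac{dt}{t-z_j}-\frac{dt}{t-z_{j+1}},\qquad
D(\al)=\det\Bigl(\int_{z_k}^{z_{k+1}}U_\al\Omega_j\Bigr).
$$
When $\al_h$ is increased by one, $D$ is multiplied by
$$
\al_h\cdot(\al_1+\dots+\al_p)^{-1}\cdot\prod_{j\ne h}|z_j-z_h|.
$$

Our main observation is that in any dimension each of these three factors comes
from a triangular matrix. The diagonal entries give, respectively, the gamma
factors of the numerator, the gamma factors of the denominator, and the critical
values. No twisted cohomology, resolution of singularities, or
deletion--restriction recursion is needed. We quote only two combinatorial facts
about arrangements, and both are needed to state the theorem.

Several ingredients are known. Difference equations in the weights go back to
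Aomoto [Ao], and their determinants were studied in [LS] and [An]. The facts on
logarithmic forms in Section~\ref{log} are standard, see [OT], [SV]. The forms
of Lemma~\ref{basis} are the canonical forms of polytopes, see [Y], [ABL], [EL].
The operators of Lemma~\ref{triang} are relatives of the combinatorial
Laplacians of [KRS], [D]. The count in Lemma~\ref{count} and the final limit
$(1-f_0/t)^t\to e^{-f_0}$ are ideas of [MTV]. We include proofs of all that we
use from this list.

Sections~\ref{arr}--\ref{per} define the two sides of the formula. One
definition of [MTV] has to be made precise, see the remark in
Section~\ref{beta}. The result is stated in Section~\ref{main} and proved in
Section~\ref{proofs}.

\section{Arrangements}\label{arr}

\subsection{Edges and their volumes}

Let $f_1,\dots,f_p$ be polynomials of degree one on an $n$-dimensional real
affine space $V$, with distinct zero sets $H_i$, and let $A=\{H_i\}$. Nonempty
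intersections of the $H_i$ are {\it edges}, and $V$ itself is the improper edge.
Edges of dimension $0$ and $1$ are {\it vertices} and {\it lines}. Components of
$V-\bigcup H_i$ are {\it domains}, and $\Ch(A)$ is the set of bounded domains.
As in [MTV], we assume that $A$ has a vertex. Then every edge, and the closure
of every domain, contains a vertex.

Let $\ov A$ consist of the closures $\ov H_i$ and the hyperplane at infinity
$H_\infty$ in the projective completion $\ov V$. Its proper edges form two sets:
$L_-$ consists of those lying in $H_\infty$, and $L_+$ of the others.

The {\it discrete length} of a projective arrangement is the number of domains
whose closures miss a given hyperplane of the arrangement. In dimension zero it
is $1$. It does not depend on the chosen hyperplane and is determined by the
intersection pattern, see [V1, Theorem 1.5], [OT]. For $F\in L_\pm$ let $l(F)$
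be the discrete length of the arrangement cut on $F$. Let $s(F)$ be the discrete
length of the arrangement defined in the projectivized normal space of $F$ by
the hyperplanes containing $F$. Put $\vol(F)=l(F)s(F)$.

\subsection{The beta-functions}\label{beta}

Let the {\it weights} $\al_1,\dots,\al_p$ be complex numbers with positive real
parts. Put
$$
a(F)=\sum_{i:\,F\subset\ov H_i}\al_i\quad(F\in L_+),\qquad
a(F)=\sum_{i:\,F\not\subset\ov H_i}\al_i\quad(F\in L_-).
$$
These are the numbers $\al(F)$ and $-\al(F)$ of [MTV]. The beta-function of $A$ is
$$
B(A;\al)=\prod_{F\in L_+}\Gamma(a(F)+1)^{\vol(F)}\Big/
\prod_{F\in L_-}\Gamma(a(F)+1)^{\vol(F)}.
$$

Let $f_0$ be any polynomial of degree one and $H_0$ its zero set. An unbounded
domain is {\it growing} if $f_0(x)\to+\infty$ as $x\to\infty$ in it. Write
$\Ch(A;f_0)$ for the set of domains that are bounded or growing. Let $t>0$
exceed the values of $f_0$ at all vertices, and put $H_t=\{f_0=t\}$,
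$A_t=A\cup\{H_t\}$. Since $A_t$ has no vertex in $\{f_0>t\}$, its bounded
domains are the sets
$$
\Delta_t=\Delta\cap\{f_0<t\},\qquad \Delta\in\Ch(A;f_0).
$$
The intersection pattern of $\ov{A_t}$ does not depend on $t$. Let $\vol'$
denote the volume of an edge in $\ov{A_t}$. The beta-function relative to $H_0$ is
$$
B(A;\al;H_0)=\prod_{F\in L_+}\Gamma(a(F)+1)^{\vol'(F)}\Big/
\prod_{F\in L_-,\ F\subset\ov H_0}\Gamma(a(F)+1)^{\vol'(F)}.
$$

{\bf Remark.} Definition 2.1 of [MTV] does not mention $A_t$, but $\vol'$ is the
exponent produced by the proof given there. It cannot be replaced by the volume
in $\ov A$. For $f_1=x$, $f_2=y$, $f_0=x+y$ the period matrix is the number
$\Gamma(\al_1+1)\Gamma(\al_2+1)$, while that replacement would give $1$.

\section{Critical values}\label{crit}

Let $\Delta$ be a bounded or growing domain. If $f_i$ is bounded on $\Delta$,
let $m(f_i,\Delta)$ be the maximum of $|f_i|$ on $\ov\Delta$. Otherwise let it
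be the maximum of $|f_i^0/f_0^0|$ over the directions of rays in $\ov\Delta$,
where $f^0$ is the linear part of $f$. A branch of $f_i^{\al_i}$ on $\Delta$ is
a constant multiple of $|f_i|^{\al_i}$. Its {\it critical value} $c_i(\Delta)$
is the same multiple of $m(f_i,\Delta)^{\al_i}$. Having fixed the branches, put
$U_\al=\prod_i f_i^{\al_i}$ and
$$
c(A;\al)=\prod_{\Delta\in\Ch(A)}\prod_{i=1}^p c_i(\Delta),\qquad
c(A;\al;f_0)=\prod_{\Delta\in\Ch(A;f_0)}
e^{-\inf_\Delta f_0}\prod_{i=1}^p c_i(\Delta).
$$

\section{Hypergeometric period matrix}\label{per}

\subsection{Flags}

Put $e_i=df_i/f_i$. A {\it flag} is a chain of edges
$\xi=(F_0\subset\dots\subset F_n=V)$ with $\dim F_j=j$. It defines the form
$$
\Xi_\al(\xi)=\om(F_0)\wedge\dots\wedge\om(F_{n-1}),\qquad
\om(F)=\sum_{i:\,F\subset H_i}\al_ie_i .
$$
The flag is {\it adjacent} to a domain $\Delta$ if $\dim(F_j\cap\ov\Delta)=j$
for all $j$. In that case it orients $\Delta$ by a frame whose $j$-th vector
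points from $F_0$ into the relative interior of $F_j\cap\ov\Delta$. For an
oriented domain put $[\xi:\Delta]=0$ if $\xi$ is not adjacent to it. Otherwise
put $[\xi:\Delta]=1$ if the two orientations agree and $-1$ if they do not.

\subsection{The matrix}

Order $A_t$ by $H_t<H_1<\dots<H_p$. A {\it basis} is a set of $n$ hyperplanes
meeting in one point. A {\it broken circuit} is obtained by deleting the least
element from a minimal dependent set of hyperplanes with a common point. A
{\it $\bnbc$-basis} [Z] is a basis that contains no broken circuit and in which
each element can be replaced by a smaller hyperplane to give a basis. Such a
basis does not contain $H_t$. Writing it as $H_{i_1}<\dots<H_{i_n}$, we get the
flag $F_j=\bigcap_{k>j}H_{i_k}$ of $A$.

Let $\xi_1,\dots,\xi_\gamma$ be the flags of the $\bnbc$-bases. The definition
of the period matrix rests on the following fact, which is
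[DT, Proposition 3.1.2] for $A_t$: there is exactly one numbering
$\Delta_1,\dots,\Delta_\gamma$ of $\Ch(A;f_0)$ such that $\xi_k$ is adjacent to
$\Delta_k$ for all $k$. Orient $\Delta_k$ by $\xi_k$ and put
$$
\PM(A;\al;f_0)=\Bigl(\int_{\Delta_j}e^{-f_0}U_\al\,\Xi_\al(\xi_k)\Bigr)_{k,j=1}^{\gamma}.
$$
The integrals converge absolutely and are holomorphic in $\al$. To see this for
a monomial $e_{i_1}\wedge\dots\wedge e_{i_n}$, use $f_{i_1},\dots,f_{i_n}$ as
coordinates and note that $f_0$ grows linearly on a growing domain.

All we need to know about these flags is the equality
\begin{equation}\label{one}
\det\bigl([\xi_k:\Delta_j]\bigr)=1 .
\end{equation}
It holds because only the diagonal term of the determinant is nonzero.

\section{The main theorem}\label{main}

We first treat integrals without the exponential. For $\bnbc$-flags the
following statement is the theorem of [DT].

\begin{theorem}\label{th1}
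Let $\Delta_1,\dots,\Delta_\beta$ be the bounded domains of $A$, with any
orientations and branches, and let $\xi_1,\dots,\xi_\beta$ be any flags. If
$\mathrm{Re}\,\al_i>0$ for all $i$, then
\begin{equation}\label{f1}
\det\Bigl(\int_{\Delta_j}U_\al\,\Xi_\al(\xi_k)\Bigr)=
\det\bigl([\xi_k:\Delta_j]\bigr)\,c(A;\al)\,B(A;\al).
\end{equation}
\end{theorem}

Our goal is the main theorem of Markov, Tarasov and Varchenko [MTV, Theorem 6.2].

\begin{theorem}\label{th2}
For any weights with positive real parts, any polynomial $f_0$ of degree one,
and any branches on the bounded and growing domains,
$$
\det\PM(A;\al;f_0)=c(A;\al;f_0)\,B(A;\al;H_0).
$$
\end{theorem}

\section{Proofs}\label{proofs}

In both theorems a change of branch multiplies the two sides by the same number,
and the two sides are holomorphic in $\al$. So we assume that $\al_i>0$ and
$U_\al=\prod|f_i|^{\al_i}$. Put $\om=\sum\al_ie_i=dU_\al/U_\al$.

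\subsection{Logarithmic forms}\label{log}

Call $J=(j_1,\dots,j_k)$ {\it independent} if
$e_J=e_{j_1}\wedge\dots\wedge e_{j_k}\ne0$. Let $E^k$ be the real span of these
forms, and let $E_F$ be the span of those with $\bigcap_{j\in J}H_j=F$. For a
partial flag $\xi=(F_{n-k}\subset\dots\subset F_n)$ define $\Res_\xi:E^k\to\R$
by taking the residue $\eta\wedge df/f\mapsto\eta|_{f=0}$ along $F_{n-1}$, then
along $F_{n-2}$, and so on. Then
\begin{equation}\label{res}
\Res_\xi e_J=1\quad\text{if}\quad
\xi=(H_{j_1}\cap\dots\cap H_{j_k}\subset\dots\subset
H_{j_{k-1}}\cap H_{j_k}\subset H_{j_k}\subset V),
\end{equation}
and $\Res_\xi e_J=0$ if no reordering of $J$ gives $\xi$.

A form in $E^n$ is determined by its residues. Indeed, if they all vanish, then
by induction on $n$ the form has no pole along any $H_i$. Its coefficient is
then a polynomial which tends to zero along a generic line, so it is zero.
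Applying this in $V/F$, we see that a form in $E_F$ is determined by its
residues along partial flags starting at $F$. Hence
$E^k=\bigoplus_{\mathrm{codim}\,F=k}E_F$. We write $\phi=\sum\phi_F$ and say
that $\phi$ is {\it supported} on the edges with $\phi_F\neq0$.

Define $\partial:E^k\to E^{k-1}$ on $E_F$ as contraction with the Euler vector
field centered at any point of $F$. Thus
$\partial e_J=\sum_r(-1)^{r-1}e_{J-j_r}$ and $\partial^2=0$. Contraction is a
derivation, so
\begin{align}
\partial(e_i\wedge\theta)&=\theta-e_i\wedge\partial\theta
&&(\theta\in E_F,\ F\cap H_i\ne\varnothing),\label{leib}\\
f\phi&=\sum_v f(v)\phi_v+df\wedge\partial\phi
&&(\phi\in E^n,\ \deg f=1).\label{mult}
\end{align}
For the second formula contract the identities $df\wedge\phi_v=0$. Put
$$Z=\{z\in E^n\mid\partial z=0\}.$$

\begin{lemma}\label{stokes}
$(i)$ $\int_\Delta U_\al\,\om\wedge\eta=0$ for $\Delta\in\Ch(A)$ and
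$\eta\in E^{n-1}$.

$(ii)$ $E^n=Z+\om\wedge E^{n-1}$.
\end{lemma}

\pf $(i)$ Integrate $dU_\al\wedge e_J$ first along the segments of $\Delta$ on
which the $f_j$, $j\in J$, are constant. The function $U_\al$ vanishes at both
ends.

$(ii)$ Regard the $e_J$, with $J$ increasing and independent, as an orthogonal
basis of an abstract space, with $|e_J|^2=\prod_{j\in J}\al_j^{-1}$. There the
operators $\partial$ and $\om\wedge$ are adjoint, so the kernel of the first and
the image of the second span the space. Now map this space onto $E^n$. \qed

\subsection{Small weights}

\begin{lemma}\label{small}
For any flag $\xi$ and any oriented $\Delta\in\Ch(A)$,
$$\lim_{\ep\to+0}\int_\Delta U_{\ep\al}\,\Xi_{\ep\al}(\xi)=[\xi:\Delta].$$
\end{lemma}

\pf Choose coordinates with $F_j=\{x_{j+1}=\dots=x_n=0\}$. For $0\le j\le n$ let
$I_j$ be the set of $i$ such that $F_j$ is the first edge of $\xi$ not contained
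in $H_i$, and put $u_j=\prod_{i\in I_j}|f_i|^{\al_i}$. Subtracting from each
factor of $\Xi_\al(\xi)$ the next one gives
\begin{equation}\label{xi}
\Xi_\al(\xi)=d\log u_1\wedge\dots\wedge d\log u_n .
\end{equation}
So the integrand is $u_0^\ep\mu_\ep$, where
$\mu_\ep=du_1^\ep\wedge\dots\wedge du_n^\ep$.

For $j\ge1$ the function $u_j$ is proportional to a nonempty product of factors
$|x_j-\lambda_i|^{\al_i}$, where the $\lambda_i$ are linear forms in
$x_{j+1},\dots,x_n$. Hence the sets $N_\delta=\{u_1,\dots,u_n<\delta\}$ shrink
to $F_0$ as $\delta\to0$. Also $\log u_j$ is strictly concave in $x_j$ away from
the zeros of $u_j$, so the map $(u_1,\dots,u_n)$ takes each value at most
$(2p)^n$ times on $\Delta$. If $M>\delta$ bounds all $u_j$ on $\Delta$, a change
of variables gives
$$
\int_\Delta|\mu_\ep|\le(2p)^nM^{n\ep},\qquad
\int_{\Delta-N_\delta}|\mu_\ep|\le(2p)^n(M^{n\ep}-\delta^{n\ep})\to0 .
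$$
Fix a small $\delta$. If $F_0\notin\ov\Delta$, then $\Delta$ misses $N_\delta$
and we are done. Otherwise $\Delta$ coincides in $N_\delta$ with an open cone
$C$ with apex $F_0$. Since $u_0^\ep\to1$ uniformly on $N_\delta$, it suffices to
show that
$$\int_{C\cap N_\delta}\mu_\ep=\delta^{n\ep}\,[\xi:\Delta].$$

Integrate over $x_1$ first. A straight line parallel to $F_1$ meets $C$ in an
interval, and $u_1$ vanishes at its finite ends. If $\ov C$ contains neither
half of $F_1$, the intervals are bounded and both sides are zero. If $\ov C$
contains the half $\pm x_1\ge0$, every nonempty interval is a ray in that
direction and contributes $\pm\delta^\ep$. What remains is the same integral for
the image of $C$ in $V/F_1$, which is a domain of the arrangement of hyperplanes
containing $F_1$. Induction on $n$ completes the proof. \qed

\begin{lemma}\label{basis}
The space $Z$ has a basis $\Omega_\Delta$, $\Delta\in\Ch(A)$, such that
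$\Res_\xi\Omega_\Delta=[\xi:\Delta]$ for all flags. In particular,
$\Omega_\Delta$ is supported on the vertices of $\Delta$. If $z\in Z$ is
supported in an open convex set $K$, then $z$ is a combination of the
$\Omega_\Delta$ with $\ov\Delta\subset K$.
\end{lemma}

\pf Take all weights equal to $\ep$ and put
$\pi_\ep=\ep^n\sum_J(\int_\Delta U_\al e_J)\,e_J$, summing over increasing
independent $n$-tuples. By Lemma~\ref{stokes}$(i)$, $\partial\pi_\ep=0$. By
(\ref{res}) and (\ref{xi}), $\Res_\xi\pi_\ep=\int_\Delta U_\al\Xi_\al(\xi)$. By
Lemma~\ref{small}, $\pi_\ep$ tends to a form $\Omega_\Delta\in Z$ with the
required residues.

Take the part of the boundary of $\Delta$ lying in $F_{n-1}$, then the part of
its boundary lying in $F_{n-2}$, and so on. Up to a sign depending only on $n$,
the result is $[\xi:\Delta]F_0$. This rule defines $[\xi:w]$ for every compact
polyhedral $n$-chain $w$. A nonzero compact chain of top dimension in an affine
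space has nonzero boundary. So for a nonzero combination $w$ of bounded domains
we can choose $F_{n-1},F_{n-2},\dots$ successively to get $[\xi:w]\ne0$. Thus
the $\Omega_\Delta$ are independent.

Let $z\in Z$ be supported in $K$. In each edge $F$ meeting $K$ choose a point
$x_F\in K$ lying in no smaller edge. Put
$$w=\sum_\xi(\Res_\xi z)\,\sigma_\xi,\qquad \sigma_\xi=[x_{F_0},\dots,x_{F_n}].$$
By the choice of the points, $[\xi':\sigma_\xi]$ is $1$ for $\xi'=\xi$ and $0$
otherwise. So $[\xi:w]=\Res_\xi z$ for all $\xi$.

Fix $j<n$ and all members of a flag except $F_j$. The sum of $\Res_\xi z$ over
all choices of $F_j$ is zero. For $j=0$ it is a residue of $\partial z$. For
$j>0$ it vanishes on each $e_J$, since exchanging the $j$-th and $(j+1)$-th
indices in (\ref{res}) changes only $F_j$. Hence the faces opposite to the
points $x_{F_j}$, $j<n$, cancel, and the boundary of $w$ lies in $\bigcup H_i$.
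Therefore $w=\sum w_\Delta\Delta$, where the domains are bounded and
$\ov\Delta\subset K$. Comparing residues gives $z=\sum w_\Delta\Omega_\Delta$.
The case $K=V$ shows that the $\Omega_\Delta$ span $Z$. \qed

\subsection{Two sections of the arrangement}

Fix an index $h$ and write $H=H_h$, $f=f_h$, $e=e_h$. Call a line $\ell$ of $A$
{\it transversal} if $f$ is not constant on it, and put
$$q_+(\ell)=\ell\cap H,\qquad q_-(\ell)=\ov\ell\cap H_\infty .$$
For a sufficiently small $\tau>0$ let $A_+$ and $A_-$ be the arrangements cut on
the hyperplanes $T_+=\{f=\tau\}$ and $T_-=\{f=1/\tau\}$. The vertices of each
correspond to the transversal lines. (If $n=1$, the point $T_\pm$ is the only
vertex and the only domain.) For $\Sigma\in\Ch(A_\pm)$ let $F(\Sigma)$ be the
projective span of the points $q_\pm(\ell)$, where $\ell$ runs over the lines
through the vertices of $\Sigma$.

\begin{lemma}\label{count}
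As $\Sigma$ runs over $\Ch(A_\pm)$, the space $F(\Sigma)$ runs over those edges
$F\in L_\pm$ for which $a(F)$ involves $\al_h$, and each occurs $\vol(F)$ times.
\end{lemma}

\pf For the sign $+$ these are the edges lying in $\ov H$ but not in $H_\infty$.
For the sign $-$ the two hyperplanes change roles. So the second case is the
first one for the affine space $\ov V-\ov H$ and the function $1/f$.

No vertex of $A$ satisfies $0<f\le\tau$. Hence the domains $\Sigma$ of $A_+$ are
the sections of the domains $\Delta\subset\{f>0\}$ for which
$\sigma=\ov\Delta\cap H$ is nonempty. Being parallel sections of one polyhedron,
$\ov\Sigma$ and $\sigma$ are bounded or unbounded together. The points
$q_+(\ell)$ defining $F(\Sigma)$ are exactly the vertices of $\sigma$. So for
bounded $\Sigma$ the space $F(\Sigma)$ is the edge spanned by $\sigma$.

An edge $F\subset H$ is spanned by $l(F)$ bounded faces $\sigma$. The domains
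having $\sigma$ as a face correspond to the cones into which the hyperplanes
containing $F$ divide $V/F$. The conditions $\Delta\subset\{f>0\}$ and
$\ov\Delta\cap H=\sigma$ say that $f>0$ on the closed cone minus its apex. There
are $s(F)$ such cones. \qed

Put
$$
Y=\{\theta\in E^{n-1}\mid\partial\theta=0,\
\theta\text{ is supported on transversal lines}\},
$$
$$
W=\{\phi\in E^n\mid\partial\phi\in Y\},\qquad \phi^H=\sum_{v\in H}\phi_v .
$$
The component $(\partial\phi)_\ell$ depends only on the $\phi_v$ with
$v\in\ell$, and $f$ is constant on a non-transversal line. So for any function
$g$ the map $\phi\mapsto\sum g(f(v))\phi_v$ preserves $W$. In particular,
$\phi^H\in W$ for $\phi\in W$, and $fZ\subset W$ by (\ref{mult}).

\begin{lemma}\label{triang}
We have $e_i\wedge Y\subset W$ for all $i$, and $|\Ch(A_\pm)|=\dim Y$. The
operators $\Lambda_+\theta=\partial\bigl((\om\wedge\theta)^H\bigr)$ and
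$\Lambda_-\theta=\partial(\om\wedge\theta)$ on $Y$ have determinants
$$\det\Lambda_\pm=\prod_{\Sigma\in\Ch(A_\pm)}a(F(\Sigma)).$$
\end{lemma}

\pf For $\theta\in Y$ put
$$
P_i^\pm\theta=\sum_{\ell:\ q_\pm(\ell)\in\ov H_i}
(\theta_\ell-e_i\wedge\partial\theta_\ell).
$$
The same sum over all transversal lines equals $\theta$, because
$\partial\theta=0$. The form $e_i\wedge\theta_\ell$ is zero if
$q_-(\ell)\in\ov H_i$, and is supported on $\ell\cap H_i$ otherwise. So
(\ref{leib}) gives
\begin{equation}\label{P}
\partial\bigl((e_i\wedge\theta)^H\bigr)=P_i^+\theta,\qquad
\partial(e_i\wedge\theta)=\theta-P_i^-\theta .
\end{equation}
The $\ell$-th term of $P_i^\pm\theta$ involves only hyperplanes whose closures
pass through $q_\pm(\ell)$. Hence it is supported on lines through that point.
For the sign $-$ these lines are parallel to $\ell$, and so are transversal.
Thus $e_i\wedge\theta\in W$, and by (\ref{P}) both operators $P_i^\pm$ preserve
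$Y$.

The edges of $A_\pm$ correspond to the edges of $A$ on which $f$ is not
constant. On forms supported on such edges, restriction to $T_\pm$ preserves
residues and commutes with $\partial$, as one sees on monomials. So it
identifies $Y$ with the space $Z$ of $A_\pm$, and Lemma~\ref{basis} gives a
basis $\Omega_\Sigma$, $\Sigma\in\Ch(A_\pm)$, of $Y$.

Fix the sign. For an intersection $F$ of hyperplanes of $\ov A$, let
$Y_F\subset Y$ consist of the forms supported on lines with $q_\pm(\ell)\in F$.
As $\tau\to0$, the vertex $\ell\cap T_\pm$ tends to $q_\pm(\ell)$. So for small
$\tau$ the vertices with $q_\pm(\ell)\in F$ are exactly those lying in a thin
convex neighborhood of $F$, taken in $V$ or in $\ov V-\ov H$ according to the
sign. By Lemma~\ref{basis}, $Y_F$ is spanned by the $\Omega_\Sigma$ with
$F(\Sigma)\subset F$.

By the first paragraph, $P_i^\pm$ maps $Y_F$ into $Y_{F\cap\ov H_i}$, and it is
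the identity on $Y_F$ if $F\subset\ov H_i$. Order the basis by $\dim F(\Sigma)$.
Then all $P_i^\pm$ are triangular, with diagonal entry $1$ if
$F(\Sigma)\subset\ov H_i$ and $0$ otherwise. It remains to note that
$\Lambda_+=\sum\al_iP_i^+$ and $\Lambda_-=\sum\al_i(1-P_i^-)$. \qed

\subsection{The difference equation}

Put $D(\al)=\det\bigl(\int_\Delta U_\al\Omega_{\Delta'}\bigr)$, where
$\Delta,\Delta'\in\Ch(A)$. Let $\al+1_h$ be the result of adding $1$ to $\al_h$.

\begin{lemma}\label{shift}
$\displaystyle D(\al+1_h)\,\det\Lambda_-=
D(\al)\,\det\Lambda_+\prod_{\Delta\in\Ch(A)}m(f,\Delta)$.
\end{lemma}

\pf Since $P_h^+=1$ and $P_h^-=0$, formula (\ref{P}) gives
$\partial((e\wedge\theta)^H)=\partial(e\wedge\theta)=\theta$ for $\theta\in Y$.
Hence $W=Z\oplus(e\wedge Y)$, and the second component of $\phi$ is
$e\wedge\partial\phi$. Define three operators on $W$:
$$
Q(z+e\wedge\theta)=z+\om\wedge\theta,\qquad
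X(z+e\wedge\theta)=fz+e\wedge\theta,
$$
$$
\Psi\phi=\sum_{\Delta\in\Ch(A)}\Bigl(\int_\Delta U_\al\phi\Bigr)\Omega_\Delta
+e\wedge\partial(\phi^H).
$$
The operator $Q$ is the identity on $Z$. The operators $X$ and $\Psi X$ are the
identity on $e\wedge Y$. By Lemma~\ref{stokes}$(i)$,
$\Psi Q(e\wedge\theta)=e\wedge\Lambda_+\theta$. So these four operators are
block triangular, and
$$
\det Q=\det\Lambda_-,\qquad \det\Psi Q=D(\al)\det\Lambda_+,\qquad
\det\Psi X=\det\Bigl(\int_\Delta fU_\al\Omega_{\Delta'}\Bigr).
$$
To find $\det X$, let $r_\Delta=\pm m(f,\Delta)$, with the sign of $f$ on
$\Delta$. By (\ref{mult}) the form
$$f\Omega_\Delta-e\wedge\partial(f\Omega_\Delta)-r_\Delta\Omega_\Delta\in Z$$
is supported in the convex set $\{|f|<|r_\Delta|\}$. By Lemma~\ref{basis} it is
a combination of the $\Omega_{\Delta'}$ with $|r_{\Delta'}|<|r_\Delta|$. Thus
$\det X=\prod r_\Delta$. The lemma is now the identity
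$\det\Psi X\cdot\det Q=\det\Psi Q\cdot\det X$, in which the signs of $f$
cancel. \qed

\subsection{Proof of Theorem~\ref{th1}}

Put
$$
G(\al)=c(A;\al)\prod_{F\in L_+}\Gamma(a(F))^{\vol(F)}\Big/
\prod_{F\in L_-}\Gamma(a(F))^{\vol(F)}.
$$
Consider $D/G$ as a holomorphic function of $s=\al_h$ in the half-plane
$\mathrm{Re}\,s>0$. By Lemmas~\ref{count}--\ref{shift} it has period $1$ on the
real axis, and hence everywhere. In the strip $1\le\mathrm{Re}\,s\le2$ the
functions $D$ and $1/c$ are bounded. The numerator and the denominator of $G$
each have $\dim Y$ gamma factors involving $s$, and
\begin{equation}\label{stirling}
\Gamma(s+a)/\Gamma(s+b)\sim s^{a-b}\qquad(s\to\infty,\ \mathrm{Re}\,s>0)
\end{equation}
by Stirling's formula. So $D/G$ grows at most polynomially in the strip. As a
function of $e^{2\pi is}$ it therefore has removable singularities at $0$ and
$\infty$, and is constant. Since $h$ was arbitrary, $D/G$ does not depend on
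$\al$.

Now fix $\al$. By Lemma~\ref{stokes}$(ii)$,
$\Xi_\al(\xi_k)=z_k+\om\wedge\eta_k$ with $z_k\in Z$. Since
$\Xi_{\ep\al}=\ep^n\Xi_\al$, Lemma~\ref{stokes}$(i)$ shows that the left side of
(\ref{f1}) at the weights $\ep\al$ is $\ep^{n\beta}D(\ep\al)$ times a number
independent of $\ep$. Using $\Gamma(x)=\Gamma(x+1)/x$ in $G$, we get
$$
\det\Bigl(\int_{\Delta_j}U_{\ep\al}\,\Xi_{\ep\al}(\xi_k)\Bigr)
=\kappa\,\ep^\nu\,c(A;\ep\al)\,B(A;\ep\al),
$$
where $\kappa$ does not depend on $\ep$ and the integer $\nu$ depends only on
$A$. As $\ep\to0$, both $c$ and $B$ tend to $1$. So by Lemma~\ref{small},
$\kappa\ep^\nu\to\det([\xi_k:\Delta_j])$. The $\Omega_\Delta$ are independent,
so this determinant is nonzero for some choice of flags. Hence $\nu=0$, and then
$\kappa=\det([\xi_k:\Delta_j])$ for every choice. Put $\ep=1$. \qed

\subsection{Proof of Theorem~\ref{th2}}

Give $H_t$ the equation $1-f_0/t$ and the weight $t$. No edge of $A$ lies in
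$H_t$, so the forms $\Xi_\al(\xi_k)$ are the same for $A$ and for $A_t$. By
Theorem~\ref{th1} and (\ref{one}),
$$
\det\Bigl(\int_{\Delta_j\cap\{f_0<t\}}(1-f_0/t)^t\,U_\al\,\Xi_\al(\xi_k)\Bigr)
=c(A_t;\al,t)\,B(A_t;\al,t).
$$
Let $t\to+\infty$. Since $0<(1-f_0/t)^t\le e^{-f_0}$ for $f_0<t$, the left side
tends to $\det\PM(A;\al;f_0)$ by dominated convergence.

For a growing domain $\Delta$ let $b(\Delta)$ be the sum of the weights of those
$f_i$ which are unbounded on $\Delta$. The polyhedron $\ov\Delta$ is the sum of
a polytope and a cone. So $m(f_i,\Delta_t)\sim t\,m(f_i,\Delta)$ for these $i$,
and $m(f_i,\Delta_t)=m(f_i,\Delta)$ for the others. For every
$\Delta\in\Ch(A;f_0)$ the critical value of $(1-f_0/t)^t$ on $\Delta_t$ tends to
$e^{-\inf_\Delta f_0}$. Thus
$$c(A_t;\al,t)\sim c(A;\al;f_0)\prod_{\Delta\text{ growing}}t^{b(\Delta)}.$$

To find the factors of $B(A_t;\al,t)$ involving $t$, apply Lemma~\ref{count} to
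$A_t$ and $f=f_0-t$. The bounded domains $\Sigma$ of either section are the
sections of the growing domains $\Delta$. For the sign $+$ we have
$F(\Sigma)=\ov H_t$, so $a(F(\Sigma))=t$. For the sign $-$ the edge $F(\Sigma)$
is spanned by the directions of rays in $\ov\Delta$. It lies in $\ov H_i$
exactly when $f_i$ is bounded on $\Delta$, so $a(F(\Sigma))=t+b(\Delta)$.

The remaining factors come from $L_+$ and from the edges $F$ of $\ov{A_t}$ lying
in $H_\infty\cap\ov H_t=H_\infty\cap\ov H_0$. If such an $F$ is not an edge of
$\ov A$, then in its projectivized normal space all hyperplanes except $H_t$
pass through one point. That point lies in $H_\infty$ and in the closure of
every domain, so $\vol'(F)=0$. Therefore, by (\ref{stirling}),
\begin{align*}
B(A_t;\al,t)&=B(A;\al;H_0)\prod_{\Delta\text{ growing}}
\frac{\Gamma(t+1)}{\Gamma(t+1+b(\Delta))}\\
&\sim B(A;\al;H_0)\prod_{\Delta\text{ growing}}t^{-b(\Delta)}.
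\end{align*}
The powers of $t$ cancel, and the theorem follows. \qed

\end{document}
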